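\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\bfk{{\mathbf k}}
\def\A{{\mathsf A}} \def\B{{\mathsf B}} \def\D{{\mathsf D}}
\def\I{{\mathsf I}} \def\M{{\mathsf M}} \def\N{{\mathsf N}}
\def\X{{\mathsf X}}
\def\pa{\partial} \def\ot{\otimes}
\def\bc{{\mathbf c}}
\def\op{{\rm op}}

\title[Minimal models of the PROP for bialgebras]
{The minimal model of the PROP for bialgebras is not unique}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M85, 16T10, 18G10}

\begin{document}

\begin{abstract}
We answer Markl's question on the uniqueness of minimal models of PROPs. Over a
field $\bfk$ of characteristic zero, the PROP for bialgebras has exactly
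$|\bfk|^{\aleph_0}$ isomorphism classes of minimal models (Theorem~\ref{main}).
Completion restores both existence and uniqueness: every augmented PROP
concentrated in degree zero has a complete minimal model, unique up to
isomorphism (Theorem~\ref{complete}).
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix a field $\bfk$ of characteristic zero. By a \emph{bialgebra} we mean a
vector space with an associative product $\mu$ and a coassociative coproduct
$\Delta$ such that
\begin{equation}\label{compat}
\Delta\circ\mu=(\mu\ot\mu)\circ(1\ot\tau\ot1)\circ(\Delta\ot\Delta),
\end{equation}
where $\tau$ is the transposition. Neither a unit nor a counit is required. We
write $\B$ for the PROP whose algebras are bialgebras.

A \emph{free resolution} of a PROP $\A$ concentrated in degree zero is a
non-negatively graded dg PROP $(\Gamma(E),\pa)$, free on a $\Sigma$-bimodule
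$E$, together with a homology isomorphism $\rho:(\Gamma(E),\pa)\to\A$. It is a
\emph{minimal model} if $\pa(E)$ consists of combinations of graphs with at
least two vertices. Markl~\cite{M} constructed a minimal model
$\M=(\Gamma(\Xi),\pa)$ of $\B$. Its algebras are the strongly homotopy
bialgebras.

Minimal models of simply connected commutative dg algebras~\cite{S}, and of
operads without nontrivial unary operations~\cite{M96}, are unique up to
isomorphism. This is what allows one to speak of \emph{the} minimal model, and to
regard the axioms of, say, $A_\infty$-algebras as forced by associativity. For
PROPs, Markl proved two weaker statements \cite[Section~8]{M}. Minimal models
are unique in the homotopy category, and two minimal models of $\B$ built from
his special elements are isomorphic. In Problem~(7) of \cite[Section~9]{M} he
asked what can be said about the uniqueness of the minimal model, whether it is
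unique for an augmented PROP concentrated in degree zero, and, failing that,
whether a suitable completion is unique. We prove the following.
\begin{itemize}
\item[(i)] Uniqueness fails for $\B$ itself, and the number of isomorphism
classes is as large as cardinality permits. We construct pairwise non-isomorphic
minimal models $\M_\bc$ indexed by all sequences $\bc=(c_2,c_3,\dots)$ of
scalars (Theorem~\ref{main}).
\item[(ii)] Any two free resolutions of a PROP become isomorphic after
contractible pairs of generators are added (Theorem~\ref{stable}).
\item[(iii)] Every augmented PROP concentrated in degree zero has a unique
complete minimal model. It is the completion of any minimal model, if there is
one (Theorem~\ref{complete}).
\item[(iv)] Up to isomorphism, $\M$ is the only minimal model of $\B$ that is
homogeneous for the grading by path matrices (Theorem~\ref{homog}).
\end{itemize}

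Merkulov and Vallette~\cite{MV} describe the generators of a minimal model of a
properad through the bar construction. The expectation that minimal models of
PROPs are unique in most cases appears in~\cite[Section~3]{FMY}. Other problems
raised in~\cite{M}, concerning polytopes, explicit differentials and homotopy
invariance, are studied in~\cite{SU,CP,HLV}. We know of no earlier answer to
Problem~(7).

The main result is~(i). The proofs of (ii)--(iv) adapt classical arguments: the
moves of Tietze and Whitehead~\cite{W}, and the splitting of a free resolution
into a minimal and a contractible part, as in~\cite{S} and, for complete Lie
algebras, in~\cite{LM}. The idea behind~(i) is modelled on Cohn's non-elementary
matrices~\cite{C} and on the invariants used by Metzler~\cite{Me} and by Lustig
and Moriah~\cite{LMo} to distinguish presentations and generating systems of
groups.

\medskip\noindent{\bf Principle.} \emph{An invertible element of a PROP that does
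not lift to an invertible element of the free PROP above it can be used to
change a minimal model.}\medskip

We carry this out in two steps.

{\bf Step 1.} Coassociativity gives an operation $\kappa$ with two inputs and two
outputs whose square vanishes in $\B$. We multiply the boundary of a generator
with two inputs by $1+c\kappa$ and correct the higher differentials
(Section~\ref{first}).

{\bf Step 2.} We construct a four-dimensional quotient of the algebra $\B(2,2)$
in which $\kappa$ survives (Sections~\ref{words} and~\ref{explicit}), while
every invertible element of the free PROP becomes a scalar
(Section~\ref{cuts}). This allows us to recover $c$ from the model
(Sections~\ref{iso} and~\ref{final}).

\section{Structure of free PROPs and of the PROP for bialgebras}\label{structure}

As in~\cite{M}, a PROP $\A$ has components $\A(m,n)$, $m,n\ge1$, consisting of
operations with $m$ outputs and $n$ inputs. The free PROP $\Gamma(E)$ is spanned
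by directed graphs without directed cycles, with numbered input and output legs
and with vertices decorated by $E$. A graph may be disconnected and may contain
strands without vertices. We picture inputs at the bottom. Let $F^k$ be the span
of the graphs with at least $k$ vertices. A morphism or derivation of free PROPs
is \emph{reduced} if it sends the generators into $F^1$; it then preserves every
$F^k$. The \emph{completion} $\widehat\Gamma(E)=\varprojlim\Gamma(E)/F^k$ is
formed in each biarity and degree.

The \emph{path matrix} of a graph records the number of directed paths from each
input to each output; compare~\cite{MVo}. The relations of $\B$ are homogeneous
for this grading.

Let $\Xi$ be the $\Sigma$-bimodule freely generated by symbols $\xi^m_n$ of
biarity $(m,n)\ne(1,1)$ and degree $m+n-3$. We put $\mu=\xi^1_2$ and
$\Delta=\xi^2_1$. The degree zero part of $\Gamma(\Xi)$ is
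$\Gamma_0=\Gamma(\mu,\Delta)$. From~\cite{M} we need the following.

\begin{theorem}[Markl]\label{markl}
There is a minimal model $\M=(\Gamma(\Xi),\pa)$ of $\B$, with $\rho$ the obvious
projection $\Gamma_0\to\B$ in degree zero, such that:
\begin{itemize}
\item[(a)] every graph in $\pa\xi^m_n$ has exactly one path from each input to
each output;
\item[(b)] $\pa\xi^3_1=(\Delta\ot1-1\ot\Delta)\circ\Delta$;
\item[(c)] for $m\ge2$, the graph $\xi^m_1\circ\mu$ occurs in $\pa\xi^m_2$ with
coefficient $\pm1$, and no other graph $\sigma\circ\xi^m_1\circ\mu\circ\sigma'$,
with $\sigma,\sigma'$ permutations, occurs there.
\end{itemize}
\end{theorem}

This is the main theorem of \cite[Section~3]{M}. Property~(a) holds for all
special elements \cite[Section~4]{M}, and (b), (c) are read off from the genus
zero part $\pa_0$ of the differential. We call a minimal model
$(\Gamma(\Xi),\pa)$ of $\B$ \emph{standard} if $\rho$ is the obvious projection
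and (b) holds.

\begin{lemma}\label{bound}
A graph in $\Gamma(\Xi)(m,n)$ with $N$ paths from inputs to outputs has at most
$N-m$ vertices with several inputs and at most $N-n$ vertices with several
outputs. In particular it has at most $2N$ vertices.
\end{lemma}

\begin{proof}
Follow the paths down from the outputs, and keep two paths apart once they have
separated. We obtain a forest with $m$ roots and $N$ leaves. Each vertex of the
graph with several inputs occurs in it as a branch point, so there are at most
$N-m$ such vertices. The second bound is dual.
\end{proof}

\begin{lemma}\label{cancel}
Let $\N=(\Gamma(E\oplus C\oplus C'),\pa)$ be non-negatively graded, and suppose
that $\pa$ maps $C$ isomorphically onto $C'$. Then the ideal $J$ generated by
$C\oplus C'$ is acyclic. The same holds for the closed ideal generated by
$C\oplus C'$ when $\Gamma$ is replaced by $\widehat\Gamma$ and $\pa$ is reduced.
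\end{lemma}

\begin{proof}
Filter $J$ by the sum of the degrees of the vertices decorated by $E$. This
filtration is finite in each degree, and applying $\pa$ to such a vertex lowers
it. So the associated graded differential is the derivation $\pa^{(0)}$ that
equals $\pa$ on $C$ and vanishes on $E\oplus C'$. Let $s$ be the derivation that
inverts $\pa$ on $C'$ and vanishes on $E\oplus C$. Then
$\pa^{(0)}s+s\pa^{(0)}$ multiplies a graph by the number of its vertices
decorated by $C\oplus C'$. This operator is invertible on $J$, also in the
completed case.
\end{proof}

We call $\D=(\Gamma(C\oplus C'),\pa)$, with $\pa:C\cong C'$, a
\emph{contractible} PROP. By the lemma, the inclusion of $\N$ into the coproduct
$\N\sqcup\D$ is a homology isomorphism for every non-negatively graded free dg
PROP $\N$.

We shall use the basis of $\B$ given in~\cite[Proposition~6.2]{EE}; see
also~\cite{P}. Each basis element consists of iterated coproducts, followed by a
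permutation, followed by iterated products. In Sweedler's notation it is an
$m$-tuple of nonempty words in letters of $n$ sorts. Thus $\B(1,2)$ has a basis
of \emph{words} in which each of the letters $a_1,\dots,a_p,b_1,\dots,b_q$ occurs
exactly once, where $p,q\ge1$. For instance,
\[
\mu=a_1b_1,\qquad \mu\circ\Delta\circ\mu=a_1b_1a_2b_2 .
\]
A basis element of $\B(2,2)$ is a pair $(U,V)$ of nonempty strings whose
concatenation $UV=\mu\circ(U,V)$ is a word.

Composition follows from~(\ref{compat}) and coassociativity. To form
$W\circ(U,V)$, replace $a_i$ in $W$ by the $i$-th copy of $U$ and $b_j$ by the
$j$-th copy of $V$. Then renumber the letters of each sort. The copies of one
letter receive consecutive indices, in the order of the copies, and the copies
of different letters keep the order of their originals. The same rule applies in
all biarities. In particular, every graph in $\Gamma_0$ projects to a single
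basis element.

\section{Main theorem and a first attempt at its proof}\label{first}

\begin{theorem}\label{main}
For every sequence $\bc=(c_2,c_3,\dots)$ in $\bfk$ there is a minimal model
$\M_\bc=(\Gamma(\Xi),\pa_\bc)$ of $\B$, with $\M_{\bf 0}=\M$, such that:
\begin{itemize}
\item[(i)] in degrees $\le d$, the differential $\pa_\bc$ depends only on
$c_2,\dots,c_{d+1}$;
\item[(ii)] the dg PROPs $\M_\bc$ and $\M_{\bc'}$ are isomorphic only if
$\bc=\bc'$.
\end{itemize}
The set of isomorphism classes of all minimal models of $\B$ has cardinality
$|\bfk|^{\aleph_0}$.
\end{theorem}

The isomorphisms in (ii) are not required to commute with the maps to $\B$.
By~(i), there are non-isomorphic minimal models that coincide up to any
prescribed degree.

Let us construct the models. Fix a graph $w\in\Gamma_0(1,3)$ that represents the
operation
\[
p\ot q\ot r\longmapsto p_{(1)}\,r_{(3)}\,p_{(2)}\,r_{(2)}\,q\,r_{(1)} ,
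\]
and put
\[
\nu=w\circ(\Delta\ot1-1\ot\Delta),\qquad \omega=w\circ\xi^3_1,\qquad
\kappa=\Delta\circ\nu\in\Gamma_0(2,2).
\]
In a standard minimal model we have
\begin{equation}\label{omega}
\pa\omega=\nu\circ\Delta .
\end{equation}
Hence $\kappa^2=0$ in $\B$, and $1+c\kappa$ is invertible there. From now on we
often omit the sign $\circ$.

\begin{proposition}\label{twist}
Let $\N=(\Gamma(\Xi),\pa)$ be a standard minimal model of $\B$. Let $c\in\bfk$,
let $m\ge2$, and put $\xi=\xi^m_2$ and $d=m-1$. Define an endomorphism $\psi$
and a derivation $\pa'$ of $\Gamma(\Xi)$ by
\[
\psi(\xi)=\xi(1-c\kappa)-(-1)^dc^2\,(\pa\xi)\Delta\omega\nu,\qquad
\pa'\xi=(\pa\xi)(1+c\kappa),
\]
and by $\psi(\theta)=\theta$, $\pa'\theta=\psi(\pa\theta)$ for every other
generator $\theta=\xi^u_v$. Then $(\Gamma(\Xi),\pa')$ is a standard minimal
model of $\B$.
\end{proposition}

\begin{proof}
Adjoin to $\N$ two generators $\zeta$ and $\eta=\pa\zeta$ of biarity $(m,1)$,
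with free symmetric group actions, where $\eta$ has degree $d$. Call the result
$\N^+$. Make the successive substitutions
\[
\eta_1=\eta+\xi\Delta,\qquad \xi_1=\xi+c\,\eta_1\nu,\qquad
\zeta_1=\zeta-(-1)^dc\,\eta_1\omega,\qquad \eta_2=\pa\zeta_1 .
\]
We have $\pa\eta_1=(\pa\xi)\Delta$, so~(\ref{omega}) gives
\[
\eta_2=\eta-c\,\eta_1\nu\Delta-(-1)^dc\,(\pa\xi)\Delta\omega
      =\eta_1-\xi_1\Delta-(-1)^dc\,(\pa\xi)\Delta\omega .
\]
The element $\pa\xi$ involves only generators of degree $<d$, while $\nu$ and
$\omega$ involve only $\mu$, $\Delta$ and $\xi^3_1$. So each of the four
substitutions adds to one generator an expression in the others. Therefore
$\N^+$ is freely generated by $\xi_1,\zeta_1,\eta_2$ and the generators
$\theta\neq\xi$.

Let $\N'=\N^+/(\zeta_1,\eta_2)$. Both maps $\N\to\N^+\to\N'$ are homology
isomorphisms by Lemma~\ref{cancel}. In $\N'$ we have
$\eta_1=\xi_1\Delta+(-1)^dc\,(\pa\xi)\Delta\omega$, and hence
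\[
\xi=\xi_1-c\,\eta_1\nu=\xi_1(1-c\kappa)-(-1)^dc^2(\pa\xi)\Delta\omega\nu,
\qquad \pa\xi_1=(\pa\xi)(1+c\kappa).
\]
If we rename $\xi_1$ as $\xi$, then $\N'$ becomes $(\Gamma(\Xi),\pa')$ and the
composite $\N\to\N'$ becomes $\psi$. Since $\psi$ is the identity on $\Gamma_0$,
the obvious projection $\N'\to\B$ is a homology isomorphism. Since $\psi$ is
reduced, $\pa'(\Xi)\subset F^2$. Finally, $\pa'\xi^3_1=\pa\xi^3_1$.
\end{proof}

Start from $\M$ and apply the proposition for $m=2,3,\dots$ in turn, with
$c=c_m$. Step $m$ changes the differential only on $\xi^m_2$, which has degree
$m-1$, and on generators of degree $\ge m$. So the differential stabilizes in
each degree, and we let $\pa_\bc$ be its limit. In any bounded range of degrees
$\M_\bc=(\Gamma(\Xi),\pa_\bc)$ agrees with one of the intermediate models. It is
therefore a standard minimal model, and Theorem~\ref{main}(i) holds.

It is tempting to deduce (ii) from the fact that the inverse of $1-c\kappa$ in
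the free PROP would be an infinite series. This only concerns the particular map
$\psi$, however, and an isomorphism might look quite different. Nor can the
models be separated modulo $F^k$, because their completions are isomorphic
(Theorem~\ref{complete}). We need an invariant that uses the finiteness of the
inverse of an arbitrary isomorphism.

\section{Special words}\label{words}

Regard the positions in a word of length $N$ as elements of $\mathbb Z/N$. The
\emph{step} of the letter $a_i$ is the position of $a_{i+1}$ minus the position
of $a_i$; it is defined whenever $a_{i+1}$ occurs. Steps of the letters $b_j$
are defined in the same way. A word is \emph{alternating} if cyclically adjacent
letters are always of different sorts.

\begin{definition}\label{special}
A word is \emph{special} if it is alternating and one of the following holds.
\begin{itemize}
\item[(S2)] It has length $2$.
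\item[(S4)] It has length $4$.
\item[(S6)] It has length $6$, the steps of one sort are both $2$, and the steps
of the other sort are both $-2$.
\item[(S12)] It has length $12$, and every letter with an odd index has step
$6$. Moreover, a word satisfying (S6) is obtained by placing $a_i$ at the common
position modulo $6$ of $a_{2i-1}$ and $a_{2i}$, and likewise for $b_i$.
\end{itemize}
\end{definition}

These conditions are invariant under four operations: rotating the word,
exchanging the two sorts, reading the word backwards, and reversing the
numbering of both sorts. The last two operations change the signs of all steps.

Let $R=\bfk\langle x,y\rangle/(x^2,y^2,yx)$, an algebra with basis $1,x,y,xy$.
Define a linear map $\chi:\B(1,2)\to R$ by sending the special words of lengths
$2,4,6,12$ to $1,x,y,xy$ respectively, and all other words to zero.

\begin{proposition}\label{mult}
For all $W\in\B(1,2)$ and $Z\in\B(2,2)$,
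\[
\chi(W\circ Z)=\chi(W)\,\chi(\mu\circ Z).
\]
\end{proposition}

\begin{proof}
We may assume that $W$ is a word with $p$ letters $a$ and $q$ letters $b$, and
that $Z=(U,V)$. Put $Y=W\circ Z$. If $W$ has length $2$, then $Y$ is $UV$ or
$VU$. If $UV$ has length $2$, then $Y$ is $W$, possibly with the sorts
exchanged. In both cases the formula holds. So assume that $p+q\ge3$ and
$|U|+|V|\ge3$. We must show that $Y$ is special only if $W$ satisfies (S4) and
$UV$ satisfies (S6), and that in this case $Y$ satisfies (S12).

The last assertion is immediate. Apart from its indices, $Y$ is then $UVUV$ or
$VUVU$, and the two copies of a letter with index $i$ are six places apart and
have indices $2i-1$ and $2i$.

Now suppose that $Y$ is special. It is tiled by $p$ copies of $U$ and $q$ copies
of $V$. We first prove the following claim, which applies equally to $V$.
\begin{itemize}
\item[$(*)$] If $|U|\ge2$ and $p\ge2$, then $|Y|=12$, $p=2$, and the two copies
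of $U$ are six places apart.
\end{itemize}
Indeed, $|Y|\ge5$, so $Y$ has length $6$ or $12$. Since $Y$ is alternating, $U$
contains letters of both sorts. All letters in the $i$-th copy of $U$, for
$i<p$, have the same step, namely the displacement from this copy to the next.
Under (S6), letters of different sorts never have the same step. Under (S12), a
letter with an even index has step congruent to $\pm2$ modulo $6$, with opposite
signs for the two sorts. So letters of different sorts have the same step only
if both have odd indices, and that step is $6$. Hence $|Y|=12$ and the first
copy of $U$ has odd indices. The second copy then has even indices, so it must
be the last. This proves $(*)$.

By symmetry we may assume that $|U|\ge2$. Suppose that $p=1$. Then $q\ge2$, and
two copies of $V$ are cyclically adjacent. If $|V|=1$, this contradicts
alternation. If $|V|\ge2$, then by $(*)$ there are just two copies of $V$, both
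adjacent and six places apart in a word of length $12$. They fill the word and
leave no room for $U$. Hence $p\ge2$.

By $(*)$, the complement of the two copies of $U$ consists of two opposite arcs
of the same length, tiled by copies of $V$. Each arc contains exactly one copy.
This follows from alternation if $|V|=1$, and from $(*)$ if $|V|\ge2$. Thus $W$
is alternating of length $4$, and $|U|+|V|=6$. A letter of $UV$ with index $i$
has two copies, with indices $2i-1$ and $2i$. So the word of length $6$
associated with $Y$ in (S12) is a rotation of $UV$, and $UV$ satisfies (S6).
\end{proof}

We also write $\chi$ for the composite $\Gamma_0(1,2)\to\B(1,2)\to R$. By
Proposition~\ref{mult}, the map
\[
\Phi:\Gamma_0(2,2)\to R,\qquad \Phi(Z)=\chi(\mu\circ Z),
\]
is a homomorphism of unital algebras.

\section{Explicit calculations}\label{explicit}

The two terms of $\nu$ project to the words
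\[
w\circ(\Delta\ot1)=a_1b_3a_2b_2a_3b_1,\qquad
w\circ(1\ot\Delta)=a_1b_4a_2b_3b_1b_2 .
\]
Composing on the left with $\mu\circ\Delta$ doubles a word. The first word
becomes
\[
a_1b_5a_3b_3a_5b_1\,a_2b_6a_4b_4a_6b_2,
\]
which satisfies (S12). The second becomes a word with four letters $a$ and eight
letters $b$, which is not alternating. Consequently
\begin{equation}\label{value}
\chi\big(\mu\circ(1+c\kappa)\big)=1+c\,xy .
\end{equation}

\begin{example}
Let $r=\pa\xi^2_2\in\Gamma_0(2,2)$ be the difference of the two sides
of~(\ref{compat}). The differential of $\M_\bc$ on $\xi^1_3$ and $\xi^3_1$ is
the same as in $\M$, while
\[
\pa_\bc\,\xi^2_2=r\circ(1+c_2\kappa).
\]
To obtain $\pa_\bc\,\xi^2_3$ from Markl's formula for $\pa\xi^2_3$, replace
$\xi^2_2$ everywhere by
\[
\xi^2_2\circ(1-c_2\kappa)+c_2^2\;r\circ\Delta\circ\omega\circ\nu .
\]
The boundary of this element in $\M_\bc$ is
$r(1-c_2^2\kappa^2)+c_2^2\,r\kappa^2=r$, as required. To obtain
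$\pa_\bc\,\xi^3_2$, make the same replacement in $\pa\xi^3_2$ and compose the
result on the right with $1+c_3\kappa$.
\end{example}

\section{Calculus of cuts}\label{cuts}

The algebra $\Gamma_0(2,2)$ has many invertible elements. One family is
$1+(1+\tau)Z(1-\tau)$, with $Z$ arbitrary. We show that $\Phi$ sends all
invertible elements to scalars.

\begin{proposition}\label{units}
Every invertible element of $\Gamma_0(1,1)$ is a scalar. If $v\in\Gamma_0(2,2)$
is invertible, then $\Phi(v)$ is a nonzero scalar.
\end{proposition}

\begin{proof}
A \emph{cut} of a graph $G$ is a set $A$ of vertices that contains every vertex
from which an edge leads into $A$. A cut determines a factorization
$G=G_1\circ G_2$, in which $G_2$ has vertex set $A$. This factorization is unique
up to renumbering the strands that join the two factors. The number of these
strands is the \emph{width} of the cut.

Let $A$ and $A'$ be cuts, neither contained in the other. Then $A\cap A'$ and
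$A\cup A'$ are cuts, and no edge joins $A\setminus A'$ to $A'\setminus A$. Up to
permutations, the part of $G$ between $A\cap A'$ and $A\cup A'$ is therefore
$G'\ot G''\ot1^{\ot e}$, where $G'$ and $G''$ have these two sets as their
vertex sets. Let $(m',n')$ and $(m'',n'')$ be the biarities of $G'$ and $G''$.
All four numbers are positive, and
\begin{equation}\label{width}
\operatorname{width}(A)=m'+n''+e,\qquad
\operatorname{width}(A')=n'+m''+e .
\end{equation}

In particular, the cuts of width $1$ of any graph form a chain. So each graph in
$\Gamma_0(1,1)$ factors uniquely into graphs that have no proper cut of
width~$1$. Thus $\Gamma_0(1,1)$ is a free associative algebra, and its
invertible elements are scalars.

Call a graph in $\Gamma_0(2,2)$ \emph{degenerate} if it has the form
$G_1\circ(G'\ot1)\circ G_2$, where $G'\in\Gamma_0(1,1)$ has at least one vertex.
Degenerate graphs span a two-sided ideal. If $A$ and $A'$ above both have
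width~$2$, then (\ref{width}) gives $e=0$ and $m'=n'=m''=n''=1$. The part of $G$
between $A\cap A'$ and $A$ is then $G'\ot1$, up to permutations. We draw two
conclusions.

First, the cuts of width $2$ of a nondegenerate graph form a chain. They divide
it into \emph{prime} graphs, that is, graphs with at least one vertex and no
proper cut of width $2$. Each prime factor is determined up to composition with
$\tau$ on either side.

Second, let $G=G_1\circ G_2$ with both factors nondegenerate, and let $A$ be the
cut between them. Every cut of $G$ of width $2$ is comparable with $A$, since
otherwise $G_2$ would be degenerate. Suppose that $G$ has a factor $G'\ot1$
between cuts $A_1\subsetneq A_2$. Since neither $G_1$ nor $G_2$ is degenerate,
we must have $A_1\subsetneq A\subsetneq A_2$. The part between $A_1$ and $A$
then shows that $G_2$ is degenerate, a contradiction. So $G$ is nondegenerate,
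and its prime factors are those of $G_1$ followed by those of $G_2$.

Let $\Lambda$ be the free associative algebra on the
$\Sigma_2\times\Sigma_2$-orbits of prime graphs. Send a degenerate graph to
zero, and a nondegenerate graph to the product of the orbits of its prime
factors. By the two conclusions, this defines a homomorphism of unital algebras
$\Psi:\Gamma_0(2,2)\to\Lambda$.

Now $\Phi(\tau)=1$. Also $\Phi(G'\ot1)=0$ when $G'$ has a vertex, because
$\mu\circ(G'\ot1)$ projects to a word with at least two letters $a$ and only one
letter $b$. Hence $\Phi$ factors through $\Psi$. The invertible elements of
$\Lambda$ are the nonzero scalars, and the proposition follows.
\end{proof}

\section{Isomorphisms between standard models}\label{iso}

An isomorphism of minimal models induces an automorphism of $\B$, so we
determine these first. Put $\mu^\op=\mu\circ\tau$ and
$\Delta^\op=\tau\circ\Delta$.

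\begin{lemma}\label{aut}
Let $\alpha$ be an automorphism of the PROP $\B$. There is a scalar $s\neq0$
such that $\alpha(\mu)\in\{s\mu,\,s\mu^\op\}$ and
$\alpha(\Delta)\in\{s^{-1}\Delta,\,s^{-1}\Delta^\op\}$. Moreover,
$\chi(\alpha W)=s\,\chi(W)$ for all $W\in\B(1,2)$.
\end{lemma}

\begin{proof}
The element $\mu'=\alpha(\mu)$ is nonzero and associative. Say that a word has
bidegree $(p,q)$ if it has $p$ letters $a$ and $q$ letters $b$. If $W$ and $W'$
have bidegrees $(p,q)$ and $(p',q')$, then the words in three sorts
$W\circ(W'\ot1)$ and $W\circ(1\ot W')$ have multidegrees $(pp',pq',q)$ and
$(p,qp',qq')$ respectively.

For fixed bidegrees, the map $(W,W')\mapsto W\circ(W'\ot1)$ is injective.
Indeed, deleting the letters of the third sort leaves $p$ consecutive copies of
$W'$. Any one of these copies determines $W'$, and the indices modulo $p$ tell
us which copy it is. This determines $W$.

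Let $P$ be the largest $p$ that occurs in $\mu'$. The terms of
$\mu'\circ(\mu'\ot1)$ with $P^2$ letters of the first sort come only from pairs
with $p=p'=P$. Their multidegrees determine $q$ and $q'$, so by injectivity they
do not cancel. Every term of $\mu'\circ(1\ot\mu')$ has at most $P$ letters of
the first sort. Hence $P=1$. By symmetry only $q=1$ occurs, so
$\mu'=s_1\mu+s_2\mu^\op$. Associativity now reads
\[
s_1s_2\,(bac+cab)=s_1s_2\,(acb+bca),
\]
whence $s_1s_2=0$. Thus $\mu'$ is $s\mu$ or $s\mu^\op$, with $s\ne0$.

Turning graphs upside down is an anti-automorphism of $\B$. So the same argument
shows that $\alpha(\Delta)$ is $t\Delta$ or $t\Delta^\op$, with $t\ne0$.
Relation~(\ref{compat}) remains true if $\mu$, $\Delta$ or both are replaced by
their opposites. Applying $\alpha$ to it therefore gives $st=(st)^2$, so $st=1$.

A graph in $\Gamma_0(1,2)$ has one more vertex $\mu$ than it has vertices
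$\Delta$. So $\alpha$ sends a word to $s$ times the same word, possibly read
backwards and possibly with the numbering of both sorts reversed. These
operations preserve $\chi$.
\end{proof}

Fix $m\ge2$. Call a graph in $\Gamma(\Xi)(m,n)$ \emph{crowned} if all its $m$
output legs belong to one vertex. That vertex has no further outputs, since each
of them would lead to another output leg. So a crowned graph is uniquely of the
form $\sigma\circ\xi^m_k\circ G$, with $\sigma\in\Sigma_m$. Define linear maps
\[
[\,\cdot\,]_k:\Gamma(\Xi)(m,n)\to\Gamma(\Xi)(k,n)
\]
by $[\sigma\circ\xi^m_k\circ G]_k=G$, and by zero on all other graphs. The map
$[\,\cdot\,]_k$ lowers the degree by $m+k-3$.

\begin{lemma}\label{chain}
Let $\phi$ be a reduced endomorphism and $\pa$ a reduced derivation of degree
$-1$ of $\Gamma(\Xi)$. For $f\in\Gamma(\Xi)(m,n)$,
\begin{align*}
[\phi f]_k&=\textstyle\sum_l\,[\phi\xi^m_l]_k\circ\phi[f]_l,\\
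[\pa f]_k&=\textstyle\sum_l\,[\pa\xi^m_l]_k\circ[f]_l+(-1)^{m+k-3}\,\pa[f]_k .
\end{align*}
\end{lemma}

\begin{proof}
A graph with at least one vertex has a top vertex, all of whose outputs are
legs. So such a graph is uncrowned if and only if it has the form
$\sigma\circ(G'\ot1^{\ot e})\circ G''$, where $e\ge1$ and $G'$ has a vertex.
Both $\phi$ and $\pa$ preserve the span of these graphs. Hence both formulas
read $0=0$ if $f$ is an uncrowned graph, with or without vertices. The same
description shows that $[g\circ G]_k=[g]_k\circ G$ for $g\in F^1$. Applying this
to $g=\phi\xi^m_l$ and to $g=\pa\xi^m_l$ gives the formulas for
$f=\sigma\circ\xi^m_l\circ G$.
\end{proof}

For a standard minimal model $\N=(\Gamma(\Xi),\pa)$, the element
$[\pa\xi^m_2]_1$ lies in $\Gamma_0(1,2)$. We put
\[
\beta_m(\N)=\chi\big([\pa\xi^m_2]_1\big)\in R .
\]

\begin{proposition}\label{invariant}
If two standard minimal models $\N$ and $\N'$ are isomorphic as dg PROPs, then
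for each $m\ge2$ the element $\beta_m(\N)$ is a nonzero scalar multiple of
$\beta_m(\N')$.
\end{proposition}

\begin{proof}
Let $\phi:(\Gamma(\Xi),\pa)\to(\Gamma(\Xi),\pa')$ be an isomorphism. A graph
without vertices has degree zero and as many inputs as outputs, and no generator
has both properties. So $\phi$ and $\phi^{-1}$ are reduced. The element
$[\phi\xi^m_l]_k$ has degree $l-k$, so it vanishes for $k>l$. Put
\[
t=[\phi\xi^m_1]_1\in\Gamma_0(1,1),\qquad
v=[\phi\xi^m_2]_2\in\Gamma_0(2,2),\qquad h=[\phi\xi^m_2]_1,
\]
and let $v'=[\phi^{-1}\xi^m_2]_2$. Apply Lemma~\ref{chain} to
$\xi^m_2=\phi(\phi^{-1}\xi^m_2)$ and to $\xi^m_2=\phi^{-1}(\phi\xi^m_2)$. Only
$l=2$ contributes, and we get
\[
v\circ\phi(v')=1,\qquad v'\circ\phi^{-1}(v)=1 .
\]
So $v$ is invertible, with inverse $\phi(v')$. In the same way $t$ is
invertible. By Proposition~\ref{units}, $t$ and $\Phi(v)$ are nonzero scalars.

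Let $W=[\pa\xi^m_2]_1$ and $W'=[\pa'\xi^m_2]_1$. For degree reasons,
$[\pa\xi^m_2]_l=0$ for $l\ge2$, and $[\pa'\xi^m_1]_1=0$. Applying
$[\,\cdot\,]_1$ to the equation $\phi\,\pa\xi^m_2=\pa'\phi\,\xi^m_2$ therefore
gives
\[
t\,\phi(W)=W'\circ v\pm\pa'h .
\]
Project this equation to $\B$ and apply $\chi$. The boundary $\pa'h$ disappears.
By Lemma~\ref{aut} and Proposition~\ref{mult} we obtain
$ts\,\chi(W)=\chi(W')\,\Phi(v)$, where $s\ne0$ is the scalar attached to the
automorphism $H_0(\phi)$ of $\B$.
\end{proof}

\section{Generalities on resolutions and their completions}\label{general}

In this section $\A$ is an arbitrary PROP concentrated in degree zero. Since the
characteristic is zero, the linear lifts and splittings below can all be chosen
equivariantly.

\begin{theorem}\label{stable}
For any two free resolutions $\N'$ and $\N''$ of $\A$, there are contractible
PROPs $\D'$, $\D''$ and an isomorphism $\N'\sqcup\D'\cong\N''\sqcup\D''$ over
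$\A$. Here the generators of $\D'$ and $\D''$ are sent to zero in $\A$.
\end{theorem}

\begin{proof}
Write $\N_{<d}$ for the sub-PROP generated by the generators of degree $<d$.
Suppose that, after adding contractible pairs and changing generators, we have
$\N'_{<d}=\N''_{<d}$, compatibly with the maps to $\A$. For $d=0$ this is no
condition. Let $E'_d$ and $E''_d$ be the current generators of degree $d$.

Choose an equivariant map $f:E'_d\to\N''$ of degree zero, with
$\rho''f=\rho'$ if $d=0$, and with $\pa f(e)=\pa e$ if $d>0$. It exists because
$\rho''$ is a homology isomorphism. Adjoin to $\N''$ copies $\eta(E'_d)$ and
$\zeta(E'_d)$ of $E'_d$, in degrees $d$ and $d+1$, with $\pa\zeta(e)=\eta(e)$.
Then replace each generator $\eta(e)$ by $\eta(e)+f(e)$. The generators of
degree $d$ now form $E'_d\oplus E''_d$, and each summand has its original
differential and its original map to $\A$.

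Do the same to $\N'$, using the original $E''_d$. Then
$\N'_{<d+1}=\N''_{<d+1}$. This step affects only generators of degrees $d$ and
$d+1$, so the process converges.
\end{proof}

Let $\I=\Gamma(0)$ be the initial PROP, with $\I(n,n)=\bfk[\Sigma_n]$. An
\emph{augmentation} of $\A$ is a morphism $\epsilon:\A\to\I$. This refines the
notion used in~\cite{M}, where the target is the endomorphism PROP of $\bfk$.
Every minimal model of $\A$ induces such an augmentation. The PROP $\B$ has
exactly one, since $\I(1,2)=\I(2,1)=0$.

A free resolution of $(\A,\epsilon)$ is \emph{augmented} if $\epsilon\rho$ kills
its generators. In that case $F^1=\ker(\epsilon\rho)$. Augmented free
resolutions exist, by the usual procedure of killing cycles, starting from
generators in $\ker\epsilon$.

Let $\phi$ be a reduced morphism or derivation between free PROPs, completed or
not, with generators $E$ and $E'$. Its \emph{linear part} $Q\phi:E\to E'$ is the
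component along connected graphs with one vertex. Taking linear parts respects
composition.

\begin{lemma}\label{inverse}
Let $\phi:\widehat\Gamma(E)\to\widehat\Gamma(E')$ be a reduced continuous
morphism such that $Q\phi$ is bijective. Then $\phi$ is bijective on each
$F^k/F^{k+1}$, and hence is an isomorphism.
\end{lemma}

\begin{proof}
The associated graded map is the morphism $\phi_1:\Gamma(E)\to\Gamma(E')$ given
by the one-vertex terms of $\phi$. We have $\phi_1(e)=Q\phi(e)+g$, where $g$ is
a combination of permutations of graphs $e'\ot1^{\ot r}$ with $r\ge1$. Each such
$e'$ has fewer inputs than $e$. Induction on the number of inputs gives a right
inverse of $\phi_1$ of the same form. That right inverse has a right inverse in
its turn, so $\phi_1$ is invertible.
\end{proof}

\begin{definition}
A \emph{complete minimal model} of $(\A,\epsilon)$ is a non-negatively graded dg
PROP $\X=(\widehat\Gamma(H),\pa)$, with $\pa$ reduced and continuous, that
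satisfies two conditions. First, $Q\pa=0$. Second, there are an augmented free
resolution $\N$ of $\A$ and a reduced continuous dg morphism
$p:\widehat\N\to\X$ such that $Qp$ is a homology isomorphism.
\end{definition}

The condition $Q\pa=0$ is slightly weaker than $\pa(H)\subset F^2$, in that it
treats $e\ot1$ as decomposable. The completion of an augmented minimal model is
a complete minimal model, with $p$ the identity.

\begin{theorem}\label{complete}
Every augmented PROP concentrated in degree zero has a complete minimal model,
and it is unique up to isomorphism. In particular, minimal models that induce
the same augmentation have isomorphic completions and isomorphic
$\Sigma$-bimodules of generators.
\end{theorem}

\begin{proof}
Let $\N=(\Gamma(E),\pa)$ be an augmented free resolution. Split the complex
$(E,Q\pa)$ as $H\oplus C\oplus Q\pa(C)$, with $Q\pa$ zero on $H$ and injective
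on $C$. By Lemma~\ref{inverse}, $\widehat\N$ is the complete free PROP on
$H\oplus C\oplus\pa C$. Let $J$ be the closed ideal generated by
$C\oplus\pa C$. Then $\X=\widehat\N/J$, with the projection $p$, is a complete
minimal model with generators $H$.

By Lemma~\ref{cancel} the ideal $J$ is acyclic. It follows that $p$ has a
reduced dg section $s$, which we define by induction on the degree of $e\in H$.
The element $s(\pa_\X e)-\pa_\N e$ is a cycle in $J$, so it equals $\pa_\N j$
for some $j\in J$. We put $s(e)=e+j$. Since $Qp\circ Qs=1$, the map $Qs$ is a
homology isomorphism.

Let $\X'$, with $p':\widehat\N'\to\X'$, be any complete minimal model.
Theorem~\ref{stable} gives a morphism
\[
h:\N\to\N\sqcup\D\cong\N'\sqcup\D'\to\N' .
\]
The middle isomorphism is reduced, because it commutes with the maps to $\I$.
Each of the three maps induces a homology isomorphism on generators, and so does
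$h$. The linear part of $p'\,\widehat h\,s:\X\to\X'$ is thus a homology
isomorphism between complexes with zero differential. It is therefore bijective,
and Lemma~\ref{inverse} applies.
\end{proof}

Theorem~\ref{complete} covers the augmented PROP of \cite[Section~8]{M} that has
no minimal model in the ordinary sense. For $\B$, uniqueness can also be
restored without completing. Call a standard minimal model \emph{homogeneous} if
it has property~(a) of Theorem~\ref{markl}. Its differential then preserves path
matrices. The next theorem extends the uniqueness theorem for special models in
\cite[Section~8]{M}.

\begin{theorem}\label{homog}
Every homogeneous minimal model of $\B$ is isomorphic to $\M$.
\end{theorem}

\begin{proof}
Two homogeneous models split as complexes according to path matrices, and so
does $\B$. In the proof of Theorem~\ref{stable} we can therefore choose every
$f(e)$ to consist of graphs with exactly one path from each input to each
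output. The resulting morphism $h$ between the two models preserves path
matrices. As above, $Qh$ is bijective, so $h$ is bijective on each
$F^k/F^{k+1}$. By Lemma~\ref{bound}, the filtration $F$ is finite on the
component of any given path matrix. Hence $h$ is bijective.
\end{proof}

\section{Proof of the main theorem and closing remarks}\label{final}

\begin{proof}[Proof of Theorem~\ref{main}]
The models $\M_\bc$ were constructed in Section~\ref{first}, where we also
proved~(i). Let us compute $\beta_m(\M_\bc)$.

We begin with $\M$. A crowned graph in $\pa\xi^m_2$ has degree $m-2$, so it has
the form $\sigma\circ\xi^m_1\circ G$ with $G\in\Gamma_0(1,2)$. By
Theorem~\ref{markl}(a), the graph $G$ has just two paths. By Lemma~\ref{bound}
it is $\mu$ or $\mu^\op$. Theorem~\ref{markl}(c) now gives
$[\pa\xi^m_2]_1=\pm\mu$.

Let $\psi_j$ be the endomorphism used in step $j$ of the construction, and let
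$\bar\psi=\psi_{m-1}\cdots\psi_2$. It is reduced, and it fixes $\xi^m_1$ and
$\Gamma_0$. The steps after step $m$ do not change the differential of
$\xi^m_2$, so
\[
\pa_\bc\,\xi^m_2=\bar\psi(\pa\xi^m_2)\circ(1+c_m\kappa).
\]
Lemma~\ref{chain} gives $[\pa_\bc\,\xi^m_2]_1=\pm\mu\circ(1+c_m\kappa)$, and
(\ref{value}) gives
\[
\beta_m(\M_\bc)=\pm(1+c_m\,xy).
\]
If $\M_\bc\cong\M_{\bc'}$, then $1+c_m\,xy$ and $1+c'_m\,xy$ are proportional by
Proposition~\ref{invariant}. Hence $c_m=c'_m$ for all $m$. This proves~(ii), and
shows that there are at least $|\bfk|^{\aleph_0}$ isomorphism classes.

Since $\B$ has only one augmentation, Theorem~\ref{complete} shows that every
minimal model of $\B$ is isomorphic to $\Gamma(\Xi)$ with some differential. A
differential is determined by its values on the countably many generators
$\xi^m_n$, and each component of $\Gamma(\Xi)$ has countable dimension. So there
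are at most $|\bfk|^{\aleph_0}$ differentials.
\end{proof}

\begin{remark}
All graphs in $\pa_\bc(\Xi)$ are connected. So the $\M_\bc$ come from minimal
models of the \emph{properad} for bialgebras, and these are again pairwise
non-isomorphic.
\end{remark}

\medskip\noindent{\bf Closing remarks and problems.}
Freeness and minimality determine the generators of a model of $\B$ and its
completion, but they do not determine the axioms of strongly homotopy
bialgebras. What singles out Markl's axioms is the path grading. By
Theorems~\ref{main} and~\ref{homog}, no $\M_\bc$ with $\bc\ne{\bf 0}$ is
isomorphic to a homogeneous model.

We have counted the minimal models of $\B$, but we have not classified them.
This and two related questions remain open.

(1) Describe all minimal models of $\B$ up to isomorphism. In particular, does
$\B$ have a pair of generators that is not obtained from $(\mu,\Delta)$ by an
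automorphism of $\Gamma_0$?

(2) Does the PROP for Lie bialgebras have non-isomorphic minimal models? The
co-Jacobi identity supplies analogues of $\kappa$, but we have no substitute for
Proposition~\ref{mult}.

(3) Which augmented PROPs have a minimal model before completion?

\end{document}
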